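\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Task Assignment and First Successes:\\ A Short Proof that Rotation Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A manager repeatedly assigns an unpleasant task to one of several workers whose effort she cannot observe. Ji and Vong (2025) find her best payoff among equilibria without shirking and show that rotation with vacancy phases achieves it. Their proof runs a recursion over groups of workers of every size. I prove their theorem in full without the recursion, by splitting each worker's workload at his first success. The resulting identity bounds the work he can be given after a success, bounds the manager's payoff, and shows that rotation meets the bound.
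\end{abstract}

\section{Introduction}

A manager who cannot adjust pay can still reward good work by taking an unpleasant job off a worker's hands. The job then goes undone or falls to a colleague, who must be motivated in the same way. How much work can she obtain with this instrument alone?

\citet{JV} answer this question for any number of identical workers, among equilibria in which every assignee exerts effort. If any work can be obtained, it is optimal to let the workers take turns, each serving until he succeeds, and to pause after each round for just long enough to make effort worthwhile.

The hard part is to rule out every other history-dependent rule. Ji and Vong do so by introducing, for each $k$, the supremum of the joint workload of $k$ workers. They take a sequence of histories approaching this supremum, show that the group eventually contains the assignee, and pass to a subsequence with a fixed assignee. Adding the group's promise-keeping constraints then links size $k$ to size $k-1$. They iterate this inequality and evaluate rotation by a separate calculation.

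The proof given here treats incentives one worker at a time. However a worker's assignments are interrupted, his discounted workload up to his first success is a fixed multiple of the expected discount factor at that success. His workload afterward is capped by his own incentive constraint. The workers then interact only through a counting fact: their first successes are different successes, so they cannot arrive sooner than the first $n$ heads in a sequence of coin tosses. The argument needs one supremum, no sequences of histories, and no induction on group size. The same identity also verifies the construction.

\paragraph{Related literature.}
The model, the theorem, the rotation rule with its off-path punishment, and the incentive constraint in Lemma~\ref{lem:ic} are due to \citet{JV}. The cap on a single worker's workload corresponds to their Lemma~2, and is derived afresh below. My contribution is the first-success argument, which replaces their recursive bound (their Lemma~3) and unifies the remaining steps. No result of theirs is assumed.

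\citet{EFF} study workers who privately observe when a task is finished and are rewarded with idle time. Their optimal schedule also alternates work with delay. As Ji and Vong explain, their payoff bound relies on a worker being irreplaceable until he releases his task. Here the manager may replace him at any time, and the point of Lemma~\ref{lem:first} is that this freedom does not affect the accounting. \citet{CEFR} study repeated assignment under adverse selection.

The tools are familiar. Splitting a discounted sum at a stopping time and drawing outcomes in advance are textbook devices in probability. Bounding an extreme continuation value in terms of itself is standard in repeated games; see \citet{RMM} and \citet{AMP}.

\section{Model}
\label{sec:model}

The model is that of \citet{JV}. A manager and $n\ge1$ workers meet in periods $t=0,1,\dots$. They discount by $\delta\in(0,1)$, and discounted sums of payoffs are multiplied by $1-\delta$. There are no transfers and no commitment.

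Each period opens with a public draw, which can implement any finite lottery. The manager then publicly assigns the task to one worker or leaves it vacant. The assignee privately exerts effort or shirks. The public outcome is a success ($S$) with probability $p$ under effort and $q$ under shirking, where $0<q<p<1$, and is otherwise a failure ($F$). The assignee earns $0$ from effort and $s>0$ from shirking, and every unassigned worker earns $r>0$. The manager's expected stage payoff is $\overline v>0$ under effort, $\underline v<0$ under shirking, and $0$ under vacancy.

Strategies depend on the public history, and equilibrium means perfect public equilibrium. The only outside result I use is the one-shot deviation principle: a profile of public strategies is an equilibrium if and only if no player gains by deviating at a single public history and conforming thereafter \citep[Section~7.1]{MS}. For example, \emph{shutdown}, in which the manager never assigns the task and any assignee shirks, is an equilibrium. A profile is \emph{no-shirking} if every assignee on its path exerts effort. The manager's \emph{optimal payoff} is her highest payoff in a no-shirking equilibrium.

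Fix a no-shirking profile. Let $h$ be an on-path history at the start of a period, either before or after the public draw, and number periods from $h$, starting at $0$. Worker $i$'s \emph{workload}, which Ji and Vong call his average assignment frequency, is
\[
x_i(h):=(1-\delta)\sum_{t=0}^{\infty}\delta^t\Pr(i\text{ is assigned in period }t\mid h).
\]
His continuation payoff is $r(1-x_i(h))$. The manager's is $\overline v\sum_i x_i(h)$, which lies in $[0,\overline v]$. If $i$ is assigned at $h$ with positive probability, write $hiS$ and $hiF$ for the histories just after his success and his failure, before the next draw. Both are on path. Let
\[
c:=\frac{(1-\delta)s}{\delta(p-q)r}>0.
\]

\begin{lemma}[Incentives]\label{lem:ic}
In a no-shirking profile, a worker $i$ who is assigned on path at $h$ has no profitable one-shot deviation there if and only if
\begin{equation}\label{eq:ic}
x_i(hiS)+c\le x_i(hiF).
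\end{equation}
\end{lemma}

In words, success must reduce his workload by at least $c$. Complete proofs of all statements are in Appendix~\ref{sec:proofs}.

\section{Optimal assignment}
\label{sec:optimum}

A worker serves a \emph{spell} when he is assigned in consecutive periods until he succeeds.

\begin{definition}[First-order rotation]
A \emph{first-order rotation rule} starts with a rotation phase and then alternates between vacancy phases and rotation phases. A rotation phase consists of $n$ consecutive spells, one for each worker. The order of the workers is arbitrary and may be chosen at random as the first rotation phase unfolds, but every later rotation phase repeats it. A vacancy phase consists of $L\in\{0,1,\dots\}\cup\{\infty\}$ vacant periods, where $L$ is drawn publicly when the phase starts.
\end{definition}

Under effort, the length $T$ of a spell is geometric with parameter $p$. Define
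\[
\beta:=\E[\delta^T]=\frac{\delta p}{1-\delta(1-p)},
\qquad
\overline c_n:=(1-\beta)\frac{1-\beta^{n-1}}{1-\beta^n},
\]
so that $\overline c_n<1-\beta$. For $c\le1-\beta$, define also
\[
A^*:=\frac{(1-\beta^n)(1-\beta-\beta c)}{(1-\beta)^2}>0,
\qquad
z^*:=\frac{1-\beta-c}{\beta^{n-1}(1-\beta-\beta c)}\ge0.
\]

\begin{theorem}[The optimum; \citealp{JV}]\label{thm:main}
If $c>1-\beta$, the optimal payoff is zero, and permanent vacancy attains it. Otherwise, the optimal payoff and the associated vacancy length are as follows.
\begin{enumerate}
\item If $c\le\overline c_n$, the payoff is $\overline v$, and $L=0$.
\item If $\overline c_n<c<1-\beta$, the payoff is $\overline vA^*$. For any integer $\ell\ge0$ with $\delta^{\ell+1}\le z^*\le\delta^\ell$, let $L=\ell$ with probability $(z^*-\delta^{\ell+1})/(\delta^\ell-\delta^{\ell+1})$, and let $L=\ell+1$ otherwise.
\item If $c=1-\beta$, the payoff is $\overline vA^*$, and $L=\infty$.
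\end{enumerate}
Every first-order rotation rule that selects $L$ in this way after each rotation phase is played on the path of a no-shirking equilibrium, and every such equilibrium attains the optimal payoff.
\end{theorem}

\section{First-success upper bound}
\label{sec:bound}

This section states the lemma on which the proof rests and explains how it is used. Fix a no-shirking profile and an on-path history $h$. Let $\tau_i$ be the number of periods from $h$ up to and including worker $i$'s next success, and let $x_i^+$ be his workload just after that success. If he never succeeds again, set $\tau_i=\infty$ and $x_i^+=0$. Throughout, $\delta^\infty:=0$. Write
\[
\lambda:=\frac{1-\delta}{\delta p}=\frac{1-\beta}{\beta}.
\]

\begin{lemma}[First successes]\label{lem:first}
For every worker $i$,
\begin{equation}\label{eq:identity}
x_i(h)=\E\bigl[\delta^{\tau_i}(\lambda+x_i^+)\bigm|h\bigr].
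\end{equation}
For every set $C$ of $k$ workers,
\begin{equation}\label{eq:count}
\sum_{i\in C}\E[\delta^{\tau_i}\mid h]\le\beta+\dots+\beta^k.
\end{equation}
\end{lemma}

Neither statement involves incentives. The identity holds because every assignment succeeds with the same probability, so discounted attempts are proportional to discounted successes in expectation. The inequality holds because at most one attempt is made per period.

Now let $m$ be the supremum of the workloads that workers face just after succeeding. By the lemma, any $k$ workers have a joint workload of at most $(\lambda+m)(\beta+\dots+\beta^k)$. The case $k=1$ limits the punishment for failure to $\beta(\lambda+m)$, so effort requires $m+c\le\beta(\lambda+m)$. This caps $m$. The case $k=n$ then bounds the manager's payoff.

The argument also shows why rotation is optimal. Its opening phase delivers the $n$ first successes as early as possible. It leaves the same workload $m$ after every success, and retention makes the workload after failure exactly $\beta(\lambda+m)$. Vacancy serves only to bring $m$ down to the cap.

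\section{Concluding comments}

Beyond Lemma~\ref{lem:ic}, the calculations use only that each assignment produces the workload-reducing outcome with a fixed probability. They therefore also cover Ji and Vong's desirable task, in which an unassigned worker earns $-r$. There, \eqref{eq:ic} holds with $S$ and $F$ exchanged. Splitting workloads at first failures, with $c$ unchanged and $1-p$ in place of $p$ in $\beta$ and $\lambda$, gives Theorem~\ref{thm:main} for spells that end at a failure.

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:ic}}

Shirking once gains $(1-\delta)s$. It moves probability $p-q$ from $hiS$ to $hiF$, which costs $\delta(p-q)r\,[x_i(hiF)-x_i(hiS)]$. The cost is at least the gain exactly when \eqref{eq:ic} holds. \qed

\subsection{Proof of Lemma~\ref{lem:first}}

Condition on $h$ throughout. Since assignees exert effort,
\[
\Pr(\tau_i=t+1)=p\,\Pr(\tau_i>t\text{ and }i\text{ is assigned in period }t).
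\]
Multiply by $(1-\delta)\delta^t/p$ and sum over $t\ge0$. The left side becomes $\lambda\E[\delta^{\tau_i}]$, and the right side becomes the part of $x_i(h)$ that accrues in periods $t<\tau_i$. By iterated expectations, the remaining part is $\E[\delta^{\tau_i}x_i^+]$. This proves \eqref{eq:identity}.

For \eqref{eq:count}, draw in advance an infinite sequence of independent outcomes, each a success with probability $p$, and let each assignment use the next unused outcome. This leaves the distribution of play unchanged. Let $T_j$ be the position of the $j$th success in the sequence. It is a sum of $j$ independent copies of $T$, so $\E[\delta^{T_j}]=\beta^j$. For $j$ different workers to succeed takes at least $T_j$ assignments, and hence at least $T_j$ periods. The $j$th smallest of $(\tau_i)_{i\in C}$ is therefore at least $T_j$, so $\sum_{i\in C}\delta^{\tau_i}\le\sum_{j=1}^k\delta^{T_j}$. Take expectations. \qed

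\subsection{Proof of Theorem~\ref{thm:main}}

Let $m^*:=1-c/(1-\beta)$. Because $\beta\lambda=1-\beta$, for every real $m$,
\begin{equation}\label{eq:cap}
m+c\le\beta(\lambda+m)\quad\Longleftrightarrow\quad m\le m^*.
\end{equation}
Because $\lambda+m^*=(1-\beta-\beta c)/[\beta(1-\beta)]$, for $c\le1-\beta$ the constants in the theorem satisfy
\begin{equation}\label{eq:constants}
A^*=(\lambda+m^*)(\beta+\dots+\beta^n),
\qquad
z^*\beta^n=\frac{m^*}{\lambda+m^*}.
\end{equation}
Let $h_0$ denote the initial history.

\paragraph{Upper bound.}
Fix a no-shirking equilibrium with some assignment on path; any other pays the manager zero. Let $m\in[0,1]$ be the supremum of $x_i(hiS)$ over all workers $i$ and all their on-path assignments. At each such assignment, Lemma~\ref{lem:ic} and Lemma~\ref{lem:first} with $k=1$ give
\[
x_i(hiS)+c\le x_i(hiF)\le\beta(\lambda+m).
\]
Taking the supremum and using \eqref{eq:cap} yields $0\le m\le m^*$. This is impossible if $c>1-\beta$, so in that case the optimal payoff is zero and shutdown attains it. If $c\le1-\beta$, Lemma~\ref{lem:first} with $k=n$ gives
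\[
\sum_i x_i(h_0)\le(\lambda+m)(\beta+\dots+\beta^n)\le A^*.
\]
The manager's payoff is thus at most $\overline v\min\{1,A^*\}$.

\paragraph{Attainment.}
Let $c\le1-\beta$. Clearing denominators shows that $z^*\ge1$ if and only if $c\le\overline c_n$. Also, $z^*=0$ if and only if $c=1-\beta$. Hence the integer $\ell$ in case~2 exists, and in all three cases $z:=\E[\delta^L]=\min\{1,z^*\}$.

Take any rule in the theorem, with effort on path. The lengths of its spells and vacancy phases are independent. After any of his successes, a worker rests through $n-1$ spells and one vacancy phase, serves a spell, and repeats this cycle. So $x_i(hiS)$ has the same value $m$ at every on-path assignment. After a failure, his next success is one spell away. From $h_0$, the workers' first successes end spells $1,\dots,n$. Applying \eqref{eq:identity} at $hiS$, $hiF$, and $h_0$ therefore gives
\begin{align}
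m&=z\beta^n(\lambda+m),\label{eq:S}\\
x_i(hiF)&=\beta(\lambda+m),\label{eq:F}\\
\sum_i x_i(h_0)&=(\lambda+m)(\beta+\dots+\beta^n).\label{eq:total}
\end{align}
Since $m/(\lambda+m)$ is strictly increasing in $m\ge0$ and $z\le z^*$, comparing \eqref{eq:S} with \eqref{eq:constants} shows that $m\le m^*$, with equality if $z=z^*$. By \eqref{eq:cap} and \eqref{eq:F}, every on-path assignee's constraint \eqref{eq:ic} holds. In case~1 the task is never vacant, so the manager earns $\overline v$. In cases~2 and~3 we have $z=z^*$, so $m=m^*$ and she earns $\overline vA^*$ by \eqref{eq:total}.

Finally, let any assignment or vacancy that the rule does not allow trigger shutdown at once, so that an unexpected assignee shirks. Such a deviation pays the manager at most zero, while conforming pays at least zero. Her payoff does not depend on the order of the workers, so she is willing to choose it as the rule prescribes. Since shutdown is an equilibrium, no player has a profitable one-shot deviation at any history. The profile is therefore a no-shirking equilibrium, and by the upper bound it is optimal. The payoff calculation used only on-path play, so it applies to every no-shirking equilibrium with this rule. \qed

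\end{document}
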